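\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{defrem}[theorem]{Definition and Remark}
\newtheorem{notrem}[theorem]{Notation and Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cGtild}{\widetilde{\mathcal G}}
\newcommand{\la}{\mathsf a}
\newcommand{\lb}{\mathsf b}
\newcommand{\lc}{\mathsf c}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
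\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\title[Cumulants that preserve positivity]{Weights on set partitions, and the classification of cumulants that preserve positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A weight on set partitions defines a brand of cumulants, and the vanishing of mixed cumulants then defines a notion of independence. We determine all the weights for which this independence takes states to states. They form three explicit families. The first consists of the known deformations of classical cumulants, the second is built from $q$-Gaussian pairings, and the third is an infinite-dimensional family containing the free and the Boolean cumulants.

In particular, a weight on non-crossing partitions preserves positivity exactly when it is a product of factors $\alpha_{|V|}$ over the inner blocks $V$, where $\alpha_1$ is real and $\alpha_2,\alpha_3,\ldots$ are the moments of a measure on $[-1,1]$ which satisfies a self-decomposability condition. This gives many new associative convolutions of probability measures. It also follows that the classical and free weights are the only rotation-invariant ones that preserve positivity, and that no weight which preserves positivity has a $q$-Gaussian central limit law with $0<|q|<1$.
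\end{abstract}

\maketitle

\section{Introduction}

\subsection{Brands of cumulants, and the question of positivity.}
Let $\cP(n)$ be the set of partitions of $\{1,\ldots,n\}$. By a \emph{weight} we mean a function $w:\sqcup_n\cP(n)\to\bC$ which equals $1$ on the one-block partitions. A weight attaches to an expectation functional $\varphi$ its \emph{$w$-cumulants} $\gamma=(\gamma_n)_{n\ge1}$, through the formula
\begin{equation}\label{mc}
\varphi(x_1\cdots x_n)=\sum_{\pi\in\cP(n)}w(\pi)\prod_{V\in\pi}\gamma_{|V|}\bigl((x_1,\ldots,x_n)\mid V\bigr).
\end{equation}
The indicator functions of all partitions, of non-crossing partitions and of interval partitions give the classical, free and Boolean cumulants.

Celestino, Ebrahimi-Fard, Nica, Perales and Witzman \cite{CENPW} showed that the weights supported on non-crossing partitions form a group $\cGtild$, which governs the transitions between brands of cumulants. They also proposed extending this study to partitions with crossings. Their leading example, the $t$-Boolean cumulants, comes from a convolution of probability measures when $t\ge0$. This paper determines which other weights have a probabilistic meaning.

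At the algebraic level all weights are equally good. One may declare families of variables to be independent when their mixed $w$-cumulants vanish, and this always gives an associative and commutative product of functionals. The difficulty is that the product of two states need not be a state. We call $w$ \emph{positive} when it always is. Equivalently, $w$ is positive when adding $w$-cumulants defines a convolution on joint distributions of $d$ selfadjoint variables, for every $d$.

\subsection{Earlier work.}
Speicher \cite{Sp} and Ben Ghorbal and Sch\"urmann \cite{BGS} proved that the tensor, free and Boolean products are the only commutative universal products; see also Muraki \cite{Mu}. Universality means that independence passes from variables to the algebras they generate. For the independence defined by a weight, it passes in general only to linear spans, so these theorems do not apply.

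Outside the universal setting, weights have been examined one construction at a time. The $t$-deformed free and classical convolutions of Bo\.zejko and Wysocza\'nski \cite{BW} preserve positivity. So do the Fermi convolution \cite{Or1} and the variants in \cite{KY,KW}. Several of these come from conditional freeness \cite{BLS}, by making the second state a function of the first.

Other proposals include the $q$-cumulants of Nica \cite{Ni} and of Anshelevich \cite{An}, and the $\Delta$-cumulants \cite{Yo,JV}. Oravecz \cite{Or2} showed that Nica's convolution does not preserve positivity. Van Leeuwen and Maassen \cite{LM} found an obstruction to a $q$-convolution which would be compatible with taking functions of $q$-Gaussian variables. General weights are studied algebraically in \cite{DGSV}.

\subsection{The answer for non-crossing partitions.}
Write $D_\lambda\rho$ for the image of a measure $\rho$ under multiplication by $\lambda$. We say that a finite positive measure $\rho$ on $[-1,1]$, possibly zero, is \emph{admissible} when
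\begin{equation}\label{adm}
\rho_\lambda:=\rho-\lambda^2D_\lambda\rho\ \ge\ 0\qquad\mbox{for every }\lambda\in\supp\rho .
\end{equation}

\begin{theorem}\label{thm:nc}
A weight $w$ supported on non-crossing partitions is positive if and only if
\[
w(\pi)=\prod_{V\ \mathrm{inner\ block\ of}\ \pi}\alpha_{|V|}\qquad\mbox{for all non-crossing }\pi,
\]
where $\alpha_1\in\bR$, and $\alpha_n=\int\lambda^{n-2}\,d\rho(\lambda)$ for $n\ge2$, with $\rho$ admissible.
\end{theorem}

The $t$-Boolean cumulants have $\rho=t\delta_1$ and $\alpha_1=t$. They are far from being the only solutions. Indeed, (\ref{adm}) holds whenever $\lambda^{-2}\,d\rho(\lambda)$ is the L\'evy measure, carried by $(0,1]$, of a self-decomposable law. For example, the weight $\prod_{V\,\mathrm{inner}}|V|^{-p}$ is positive exactly when $p=0$ or $p\ge1$.

\subsection{The answer for all partitions.}
Our main result, Theorem \ref{thm:main}, removes the restriction on crossings. Apart from one real parameter, which is the weight of an inner singleton, the positive weights are the following.
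\begin{itemize}
\item \emph{Classical type:} the $t$-deformed classical weights of \cite{BW}.
\item \emph{Gaussian type:} each irreducible component has one enclosing block, and its other blocks are pairs carrying a $q$-Gaussian weight.
\item \emph{Free type:} the weights of Theorem \ref{thm:nc}, with a further parameter $\theta$ which lets neighbouring outer blocks cross at their endpoints.
\end{itemize}
As far as we know, positivity is new for the Gaussian type, and for the free type whenever $\theta\ne0$ or $\rho$ is not carried by $\{0,1\}$.

The list also closes off a line of search. No weight at all gives a positive independence whose central limit law is $q$-Gaussian with $0<|q|<1$ (Corollary \ref{cor:clt}). Moreover, positivity and rotation invariance alone characterize the classical and the free cumulants (Corollary \ref{cor:rot}).

The theorem concerns positivity in any number of variables. Positivity in a single variable is a weaker requirement, which we do not classify; in particular we do not settle the one-variable question about Anshelevich's convolution recalled in \cite{BB}. Monotone independence is not defined by the vanishing of mixed cumulants, and is outside our scope as well.

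\subsection{Organization of the paper.}
Section 2 sets the notation, and Section 3 states the main theorem. Sections 4 and 5 find the necessary conditions, by testing positivity on states built from matrix units. Sections 6 and 7 show that these conditions are sufficient. Section 8 contains examples and applications.

\section{Background and notation}

\subsection{Partitions, states and positive weights.}

\begin{notation}
For $\pi\in\cP(n)$ we write $|\pi|$ for the number of blocks, and $\pi_U$ for the relabeled restriction to $U\subseteq\{1,\ldots,n\}$. The concatenation of two partitions is denoted by $\pi_1\diamond\pi_2$. A partition is \emph{irreducible} when it is not a concatenation. The reverse of a word $v$ is denoted by $\tilde v$. Inner products are linear in the second argument, and $0^0=1$.
\end{notation}

\begin{defrem}\label{def:pos}
Let $E$ be a finite-dimensional complex vector space with an involution, and let $T(E)$ be its unital tensor $*$-algebra. A selfadjoint basis identifies $T(E)$ with $\bC\langle x_1,\ldots,x_d\rangle$. A \emph{state} is a unital linear functional with $\varphi(p^*p)\ge0$ for all $p$. Formula (\ref{mc}) is triangular, so it gives a bijection between unital functionals on $T(E)$ and families $\gamma$ of multilinear functionals on $E$.

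The weight $w$ is \emph{positive} if, for every $E$, the sum of the $w$-cumulants of two states on $T(E)$ is the family of $w$-cumulants of a state.

Given states $\varphi_r$ on $T(E_r)$, $1\le r\le k$, their \emph{$w$-product} is the functional on $T(E_1\oplus\cdots\oplus E_k)$ which extends each $\varphi_r$ and has no mixed $w$-cumulants. It is obtained by pulling the $\varphi_r$ back along the coordinate projections and adding cumulants. Hence it is a state when $w$ is positive. Conversely, the sum of cumulants is obtained by pulling a $w$-product back along the diagonal map $E\to E\oplus E$. So the two descriptions of positivity in Section 1.1 agree.
\end{defrem}

\subsection{Positive series and Boolean cumulants.}

\begin{definition}
Let $F=\sum_vF_vz_v$ be a formal series in non-commuting indeterminates $z_1,\ldots,z_d$. Here $v$ runs over words in $1,\ldots,d$, and the $F_v$ are adjointable operators on a pre-Hilbert space. We call $F$ \emph{hermitian} if $F_{\tilde v}=F_v^*$ for all $v$. A hermitian $F$ is \emph{$N$-positive} if the operator matrix $(F_{\tilde vv'})_{v,v'}$, indexed by the words of length at most $N$, is positive semidefinite. It is \emph{conditionally $N$-positive} if this holds with the empty word left out.
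\end{definition}

\begin{lemma}\label{lem:series}
$1^o$ If $L$ has constant term zero and is conditionally $N$-positive, then $G=(1-L)^{-1}$ is $N$-positive.

$2^o$ If the $d\times d$ matrix of series $(F_{ij})$ is $N$-positive, then $\sum_{i,j}z_iF_{ij}z_j$ is conditionally $(N+1)$-positive.
\end{lemma}

\begin{proof}
A coefficient of $G$ is a sum over the ways of cutting a word into non-empty factors, so $G$ is hermitian. In a factorization of $\tilde vv'$, either there is a cut between $\tilde v$ and $v'$, or one factor straddles that place. Thus
\[
G_{\tilde vv'}=G_v^*G_{v'}+\sum_{\substack{v=pu,\ v'=p'u'\\ p,p'\ne\emptyset}}G_u^*\,L_{\tilde pp'}\,G_{u'},
\]
and both terms are positive semidefinite kernels in $(v,v')$. For $2^o$, write each non-empty word as a word followed by its last letter.
\end{proof}

We denote the Boolean cumulants of $\varphi$ by $\beta$, and view $\beta$ and $\gamma$ as linear functionals on polynomials without constant term. The series $\eta=\sum_{v\ne\emptyset}\beta(x_v)z_v$ satisfies $\sum_v\varphi(x_v)z_v=(1-\eta)^{-1}$. The following criterion is standard (cf.~\cite{BN}).

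\begin{lemma}\label{lem:boole}
For a unital functional $\varphi$ on $\bC\langle x_1,\ldots,x_d\rangle$, the following are equivalent.

(i) $\varphi$ is a state.

(ii) The numbers $\beta(x_i)$ are real, and there are vectors $\xi_i$ and symmetric operators $T_i$ on a pre-Hilbert space such that
\begin{equation}\label{real}
\beta(x_ix_{i_1}\cdots x_{i_n}x_j)=\ip{\xi_i}{T_{i_1}\cdots T_{i_n}\xi_j},\qquad n\ge0.
\end{equation}

(iii) $\eta$ is conditionally $N$-positive for all $N$.
\end{lemma}

\begin{proof}
Assume (i). In the GNS representation, let $Q$ be the projection onto the orthogonal complement of the cyclic vector $\xi$. Then (ii) holds with $\xi_i=Qx_i\xi$ and $T_i=Qx_iQ$. Clearly (ii) implies (iii), and (iii) implies (i) by Lemma \ref{lem:series}.
\end{proof}

\section{Three families of weights}

\begin{notation}
Take an interval partition with $r\ge1$ blocks, all of size at least $2$. For each two consecutive blocks, exchange the last point of the first with the first point of the second. We call the result a \emph{chain} with $r$ blocks. For instance, $\{1,2,3\},\{4,5\},\{6,7\}$ gives the chain $\{1,2,4\},\{3,6\},\{5,7\}$.
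\end{notation}

\begin{definition}\label{def:fam}
Each weight below has a parameter $s\in\bR$ and obeys two rules:
\begin{itemize}
\item[(R1)] $w(\pi_1\diamond\pi_2)=w(\pi_1)w(\pi_2)$.
\item[(R2)] If $\pi\in\cP(n)$ is irreducible, $n\ge2$, and $\pi$ has $k$ singleton blocks, then $w(\pi)=s^kw(\pi^o)$, where $\pi^o$ is $\pi$ with its singletons removed.
\end{itemize}
It remains to give $w(\pi)$ for $\pi\in\cP(n)$ irreducible and without singletons.

\smallskip
$1^o$ \emph{Classical type}, with parameter $t>0$. Put $w(\pi)=t^{|\pi|-1}$.

\smallskip
$2^o$ \emph{Gaussian type}, with parameters $t>0$ and $q\in[-1,1]\setminus\{0\}$. Suppose that one block $V_0$ contains both $1$ and $n$, and that all other blocks are pairs. Put
\[
w(\pi)=t^{|\pi|-1}q^{\iota(\pi)},
\]
where $\iota(\pi)$ is the number of crossings among these pairs, plus the sum over these pairs $\{i<j\}$ of the number of points of $V_0$ between $i$ and $j$. For all other $\pi$, put $w(\pi)=0$.

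\smallskip
$3^o$ \emph{Free type.} The parameters are an admissible measure $\rho$ and a number $\theta\in\bR$ such that
\begin{equation}\label{theta}
|\theta|\le\rho(\{0\}),\qquad |\theta|\lambda^2\le(1-\lambda^2)\rho(\{0\})\ \mbox{ for all }\lambda\in\supp\rho .
\end{equation}
Suppose that $\pi$ is obtained from a chain with $r$ blocks by inserting a possibly empty non-crossing partition between each two consecutive points. Put
\[
w(\pi)=\theta^{r-1}\prod_{V\ \mathrm{inserted}}\ \int\lambda^{|V|-2}\,d\rho(\lambda).
\]
For all other $\pi$, put $w(\pi)=0$. The chain is determined by $\pi$, since it consists of the blocks with maximal convex hulls.
\end{definition}

\begin{theorem}\label{thm:main}
A weight is positive if and only if it is of classical, Gaussian or free type. The type and the parameters are uniquely determined by the weight.
\end{theorem}

The proof is completed at the end of Section 7. We will recognize weights by the following invariants.

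\begin{notrem}\label{def:inv}
For a word $y$ in any alphabet, $w(y)$ denotes the weight of the partition which groups the positions of $y$ by their letters. The \emph{invariants} of $w$ are
\[
s=w(\lb\la\lb),\quad \alpha_n=w(\lb\la^n\lb)\ \ (n\ge2),\quad \theta=w(\la\lb\la\lb),\quad q=w(\lb\la\lb\la\lb)/t,
\]
where $t:=\alpha_2$, and where $q:=0$ if $t=0$. For the three families, $s$ is the parameter in (R2), and the other invariants are:
\[
\begin{array}{l|ccc}
 & \alpha_n\ (n\ge2) & \theta & q\\ \hline
\mbox{classical} & t & t & 1\\
\mbox{Gaussian} & t\,\delta_{n,2} & 0 & q\\
\mbox{free} & \int\lambda^{n-2}\,d\rho & \theta & 0
\end{array}
\]
This already proves the uniqueness statement of the theorem.
\end{notrem}

\section{A positive weight is determined by partitions with two blocks}

\begin{notrem}\label{def:test}
\emph{(Test states.)} Let $H$ be a finite-dimensional Hilbert space with a unit vector $\xi$, and let $E$ be the space of operators on $H$. The algebra $T(E)$ acts on $H$, and $p\mapsto\ip{\xi}{p\xi}$ is a state. If $\psi$ is a state which extends it to a larger tensor algebra, then the Cauchy--Schwarz inequality gives
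\begin{equation}\label{null}
p\in T(E),\ p\xi=0\quad\Rightarrow\quad\psi(p'p)=0=\psi(p^*p')\ \mbox{ for all }p'.
\end{equation}

Let $\pi\in\cP(n)$. For each block $V=\{v_1<\cdots<v_k\}$, take a space $H_V$ with orthonormal basis $\xi=e_0,e_1,\ldots,e_{k-1}$. Put $e_k=\xi$ and $x_{v_j}=\kb{e_{j-1}}{e_j}$. The moment of the letters indexed by a non-empty set $U\subseteq V$, in increasing order, is $1$ if $U=V$ and $0$ otherwise. By induction on $|U|$, the same is true of their $w$-cumulant. So the $w$-product $\psi$ of these states, one for each block, satisfies
\[
\psi(x_1\cdots x_n)=w(\pi).
\]
\end{notrem}

Rules like those of the next lemma are familiar for universal products, where they hold throughout a word \cite{Sp,Mu,GV}. Here they come from positivity alone, and only at the ends.

\begin{lemma}\label{lem:glue}
Let $w$ be positive, and let $\pi\in\cP(n)$ with $n\ge2$.

$1^o$ If $\{n\}$ is a block, or if $n-1$ and $n$ are in the same block, then deleting $n$ does not change $w(\pi)$.

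$2^o$ Suppose $|\pi|\ge2$. Let $V$ be the block of $n$, and let $W$ be the block of the largest point outside $V$. Let $\pi'$ be obtained by merging $V$ and $W$. Then
\[
w(\pi)=w(\pi')\,w(\pi_{V\cup W}).
\]
The mirror images of both statements hold at the left end.
\end{lemma}

\begin{proof}
$1^o$ Use the test states of $\pi$. In the first case apply (\ref{null}) to $p=x_n-1$. In the second case apply it to $p=x_{n-1}x_n-x'$, where $x'\in E$ is the composition of the two operators, viewed as a single letter. In either case the resulting $n-1$ letters are test letters for the shorter partition.

$2^o$ If $V$ is an interval, then $1^o$ shows that $w(\pi_{V\cup W})=1$, and that $w(\pi)$ and $w(\pi')$ both equal the weight of $\pi$ with $V$ deleted.

Otherwise, glue $H_V$ and $H_W$ along $\xi$, keeping their other basis vectors orthogonal. Use the vector state of the glued space as one factor of the $w$-product $\psi$. Among the non-empty subsets of $V\cup W$, only $V$ and $W$ have non-zero moments. Hence the only non-zero cumulants are those of $V$, $W$ and $V\cup W$, equal to $1$, $1$ and $-w(\pi_{V\cup W})$. It follows that
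\[
\psi(x_1\cdots x_n)=w(\pi)-w(\pi')\,w(\pi_{V\cup W}).
\]
Let $m=\max W$. The vector $x_{m+1}\cdots x_n\xi$ is orthogonal to $\xi$, so $x_m$ annihilates it. By (\ref{null}), the left-hand side is zero.

At the left end one argues in the same way, with adjoints.
\end{proof}

By induction on $|\pi|$, a positive weight is thus determined by its values on partitions with two blocks.

\begin{remark}
Test states also show that nothing is lost by starting from cumulants rather than from a rule for mixed moments. Consider an associative product of functionals given by
\[
\psi(x_1\cdots x_n)=\sum_{\pi\le\sigma}\tau(\pi,\sigma)\,\varphi_\pi(x_1,\ldots,x_n).
\]
Here $\sigma$ records which letters come from the same factor, and $\varphi_\pi$ is the product of the marginal moments over the blocks of $\pi$. Assume that the product of a single factor is that factor, and put $w(\pi)=\tau(\pi,\pi)$. Grouping the test states of $\pi$ according to $\sigma\ge\pi$ gives
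\[
w(\pi)=\sum_{\pi\le\pi'\le\sigma}g(\pi,\pi')\,\tau(\pi',\sigma),\qquad g(\pi,\pi'):=\prod_{U\in\pi'}w(\pi_U).
\]
This $g$ is the analogue on $\cP(n)$ of a semi-multiplicative function of \cite{CENPW}. The system is unitriangular, so $w$ determines $\tau$. The $w$-product is a rule of the same kind with the same $\tau(\pi,\pi)$, so the two coincide. Theorem \ref{thm:main} therefore classifies the positive rules of this kind, with no assumption about products of variables.
\end{remark}

\section{The invariants of a positive weight}

Throughout this section $w$ is positive. Let $\cW$ be the set of words in $\la,\lb$ which contain both letters, and let $|y|$ be the length of a word $y$.

\subsection{Two positive kernels.}

\begin{lemma}\label{lem:ker}
The number $s$ is real, and the following kernels on $\cW$ are positive semidefinite:
\[
\ip{y}{y'}=w(\tilde yy'),\qquad \ip{y}{y'}'=w(\lc\,\tilde yy'\,\lc)-\alpha_{|y|+|y'|}\,w(\tilde yy').
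\]
\end{lemma}

\begin{proof}
For the test letters of $\lb\la\lb$, the element $x_1x_2x_3$ is selfadjoint. So $s$ is real.

Let $H$ have orthonormal basis $\xi,e_\la,e_\lb$. Turn $y\in\cW$ into a monomial $\hat y$ by replacing the last $\la$ with $\kb{e_\la}{\xi}$ and every other $\la$ with $\kb{e_\la}{e_\la}$, and likewise for $\lb$. Call a set of positions of $\tilde yy'$ \emph{complete} if, whenever it contains an occurrence of a letter, it contains the first and the last one. In $\hat y^*\hat y'$, sets which are not complete have moment zero. By induction they also have cumulant zero. The set of all $\la$'s and the set of all $\lb$'s each have cumulant $1$.

First put the $\la$'s and the $\lb$'s in two different factors of a $w$-product $\psi$. Then $\psi(\hat y^*\hat y')=w(\tilde yy')$, which proves the first claim.

Next put them in the same factor. Since $\hat y'\xi=0$, the set of all positions has moment $0$, and hence cumulant $-w(\tilde yy')$. Let $\ell=\kb{e_\la}{\xi}$ be taken from a second factor. Then $\psi(\ell^*\hat y^*\hat y'\ell)=\ip{y}{y'}'$, which proves the second claim.
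\end{proof}

\begin{notation}
Let $\cV$ be the pre-Hilbert space defined by the first kernel. Left multiplication by $\la$ and by $\lb$ gives symmetric operators $A$ and $B$ on $\cV$. Put $u=\la\lb$ and $v=\lb\la$. By Lemma \ref{lem:glue}.1, these two vectors generate $\cV$ under $A$ and $B$. Exchanging the two letters preserves both kernels. We have
\[
\|u\|^2=\|v\|^2=t,\quad \ip{u}{A^nu}=\alpha_{n+2},\quad \ip{v}{u}=\ip{u}{v}=\theta,\quad \ip{u}{Bu}=qt.
\]
In particular all the invariants are real, and $|\theta|\le t$.
\end{notation}

\begin{lemma}\label{lem:eig}
For all $j\ge0$ one has
\begin{equation}\label{eig}
BA^ju=q^{j+1}A^ju,\qquad AB^jv=q^{j+1}B^jv.
\end{equation}
Consequently, two positive weights with the same invariants are equal.
\end{lemma}

\begin{proof}
If $t=0$ then $\cV=0$ and (\ref{eig}) is trivial. Suppose $t>0$. For $y\in\cW$, consider the word $\tilde y\,\lc\,\la^{j+1}\lc\,\lb$. Lemma \ref{lem:glue} lets us merge $\la$ with $\lb$ from the left, or $\lc$ with $\lb$ from the right. After shortening the runs at both ends, the two results give
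\[
w(\tilde y\,\la^{j+1}\lb)\;w(\lb\lc\,\lb^{j+1}\lc\lb)=w(\lb\lc\lc\lb)\;w(\tilde y\,\lb\,\la^{j+1}\lb).
\]
As $y$ is arbitrary, this says that $\ip{u}{B^{j+1}u}\,A^ju=t\,BA^ju$. The case $j=0$ gives $Bu=qu$, and the first formula in (\ref{eig}) follows. Exchanging the letters gives the second.

By (\ref{eig}), every word of $\cW$ equals in $\cV$ a specified power of $q$ times some $A^ju$ or $B^kv$. The inner products of these vectors are
\begin{equation}\label{gram}
\ip{A^ju}{A^ku}=\ip{B^jv}{B^kv}=\alpha_{j+k+2},\qquad \ip{B^kv}{A^ju}=q^{jk+j+k}\theta .
\end{equation}
So the invariants determine the first kernel.

Now take a partition with two blocks. If it is a concatenation its weight is $1$, and if it is irreducible with a singleton block its weight is $s$, both by Lemma \ref{lem:glue}.1. In all other cases, cutting just after the larger of the two block minima writes its word as $\tilde yy'$ with $y,y'\in\cW$. So the invariants determine all two-block values, and hence $w$.
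\end{proof}

\subsection{The case $q\ne0$.}

\begin{proposition}\label{prop:qnz}
If $q\ne0$, then $w$ has the invariants of a weight of classical or Gaussian type.
\end{proposition}

\begin{proof}
Here $t>0$. Lemma \ref{lem:glue} gives $w(\lc\lb\la\la\lb\lc)=t^2$ and $w(\lc\la\lb\la\lb\lc)=qt^2$. The Cauchy--Schwarz inequality for the second kernel, applied to $\la\lb$ and $\lb\la$, therefore reads
\begin{equation}\label{cs}
|qt^2-\alpha_4\theta|\le t^2-\alpha_4t,\qquad\mbox{where }\alpha_4=\|Au\|^2.
\end{equation}

Suppose $\alpha_4=0$. Then $Au=0$, so $\alpha_n=0$ for $n\ge3$. Also $q\theta=\ip{Av}{u}=\ip{v}{Au}=0$, and (\ref{cs}) gives $|q|\le1$. These are invariants of Gaussian type.

Suppose $\alpha_4>0$. The vectors $u$ and $A^2u$ are not orthogonal, and they are eigenvectors of $B$ with eigenvalues $q$ and $q^3$. Hence $q=\pm1$. Since $|\theta|\le t$, inequality (\ref{cs}) forces $\theta=qt$. Thus $v=qu$, and $Av=qv$ gives $Au=qu$. The relation $BAu=q^2Au$ now yields $q=1$. So $\theta=t$ and $\alpha_n=t$ for all $n\ge2$, which are invariants of classical type.
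\end{proof}

\subsection{The case $q=0$.}

\begin{proposition}\label{prop:qz}
If $q=0$, then $w$ has the invariants of a weight of free type.
\end{proposition}

\begin{proof}
If $t=0$, take $\rho=0$ and $\theta=0$. Suppose $t>0$. By Hamburger's theorem there is a positive measure $\rho$ on $\bR$ with moments $\ip{u}{A^nu}=\alpha_{n+2}$.

\smallskip
\emph{Step 1. The measure $\rho$ is admissible.} Put $y_{jk}=\la^{k+1}\lb^{j+1}$ for $j,k\ge0$. Lemma \ref{lem:glue} gives
\begin{equation}\label{yy}
\ip{y_{jk}}{y_{j'k'}}'=\alpha_m\alpha_n-\alpha_{m+n}\alpha_n,\qquad m=j+j'+2,\quad n=k+k'+2.
\end{equation}
Taking $j=j'$ and $k=k'=0$ shows that the even moments of $\rho$ are non-increasing. So $\rho$ is carried by $[-1,1]$.

For a polynomial $f=\sum f_{jk}\lambda^j\mu^k$, put $y_f=\sum f_{jk}y_{jk}$. Since
\[
\alpha_{m+n}\alpha_n=\iint\lambda^{m-2}\,\lambda^2(\lambda\mu)^{n-2}\,d\rho(\mu)\,d\rho(\lambda),
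\]
formula (\ref{yy}) says that
\begin{equation}\label{ff}
0\le\ip{y_f}{y_f}'=\iint|f(\lambda,\mu)|^2\,d\rho_\lambda(\mu)\,d\rho(\lambda).
\end{equation}
By uniform approximation, we may replace $|f|^2$ in the integral by $h_1(\lambda)h_2(\mu)$ for any continuous $h_1,h_2\ge0$. So the continuous function $\lambda\mapsto\int h_2\,d\rho_\lambda$ is non-negative on $\supp\rho$. This is (\ref{adm}).

\smallskip
\emph{Step 2. The bounds on $\theta$.} Put $p_N(\mu)=(1-\mu^2)^N$. By (\ref{gram}) we have $\theta=\ip{p_N(B)v}{p_N(A)u}$, so $|\theta|\le\int p_N^2\,d\rho$. Letting $N\to\infty$ gives $|\theta|\le\rho(\{0\})$.

Let $y^\sharp$ denote $y$ with its two letters exchanged. By Lemma \ref{lem:glue} and (\ref{eig}),
\[
w(\lc\,\la^{j+1}\lb^{k+1}\la^{k'+1}\lb^{j'+1}\lc)=\alpha_{k+j'+2}\,\ip{A^ju}{B^{k+1}A^{k'}u}=0.
\]
Together with (\ref{gram}), this shows that $\ip{y_{jk}^\sharp}{y_{j'k'}}'$ equals $-\theta\alpha_{j+j'+4}$ if $k=k'=0$, and is zero otherwise. The Cauchy--Schwarz inequality for $y_f^\sharp$ and $y_f$ thus gives
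\[
|\theta|\int|f(\lambda,0)|^2\lambda^2\,d\rho(\lambda)\le\iint|f(\lambda,\mu)|^2\,d\rho_\lambda(\mu)\,d\rho(\lambda).
\]
Take $f=h(\lambda)p_N(\mu)$ and let $N\to\infty$. Since $\rho_\lambda(\{0\})=(1-\lambda^2)\rho(\{0\})$, we get
\[
\int|h(\lambda)|^2\bigl[(1-\lambda^2)\rho(\{0\})-|\theta|\lambda^2\bigr]\,d\rho(\lambda)\ge0
\]
for every polynomial $h$. This gives the second condition in (\ref{theta}).
\end{proof}

\section{Weights of classical and Gaussian type are positive}

\subsection{Passing to Boolean cumulants.}
Let $w$ be any of the weights of Definition \ref{def:fam}. Decompose each partition in (\ref{mc}) into irreducible factors and use (R1). This gives
\begin{equation}\label{irr}
\beta_n=\sum_{\pi\in\cP(n)\ \mathrm{irreducible}}w(\pi)\,\gamma_\pi,
\end{equation}
where $\gamma_\pi$ is the product of cumulants over the blocks. This is the rule of \cite[Section 8.3]{CENPW}, with crossings allowed.

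\begin{lemma}\label{lem:mean}
In proving that $w$ is positive, it suffices to consider states with $\gamma_1=0$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a family for which the numbers $m_i=\gamma_1(x_i)$ are real. Let $\gamma^o$ be the same family with $\gamma_1$ replaced by $0$. By (R2) and (\ref{irr}), the corresponding Boolean cumulants satisfy
\[
\beta(x_ix_{i_1}\cdots x_{i_n}x_j)=\beta^o\bigl(x_i(x_{i_1}+sm_{i_1})\cdots(x_{i_n}+sm_{i_n})x_j\bigr).
\]
Replacing $T_i$ by $T_i\pm sm_i$ in (\ref{real}), we see that $\gamma$ comes from a state if and only if $\gamma^o$ does. Since $\gamma\mapsto\gamma^o$ is additive, the lemma follows.
\end{proof}

\begin{notation}\label{def:two}
For the rest of Sections 6 and 7, $\gamma^1$ and $\gamma^2$ are the $w$-cumulants of two states on $\bC\langle x_1,\ldots,x_d\rangle$, with $\gamma_1^1=\gamma_1^2=0$. Partitions with singletons then contribute nothing. For $r=1,2$, the Boolean cumulants $\beta^r$ are realized as in (\ref{real}) by $\xi_i^r$ and $T_i^r$ on a space $H^r$. Note that $\gamma^r(x_ix_j)=\ip{\xi_i^r}{\xi_j^r}$.

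We write $\beta$ and $\eta$ for the Boolean cumulants and the Boolean series of the functional with $w$-cumulants $\gamma^1+\gamma^2$. We must show that this functional is a state.
\end{notation}

\begin{proposition}\label{prop:cl}
Weights of classical type are positive.
\end{proposition}

\begin{proof}
This is the argument of \cite{BW}. By (\ref{irr}), the Boolean cumulants corresponding to $w$-cumulants $\gamma$ are $1/t$ times those corresponding to classical cumulants $t\gamma$. By Lemma \ref{lem:boole}, one of these two functionals is a state exactly when the other is. The sum of the classical cumulants of two states is realized by the variables $x_i\otimes1+1\otimes x_i$ in the tensor product state.
\end{proof}

\subsection{The Gaussian type.}
We use the following theorem of Bo\.zejko and Speicher \cite[Section 2]{BS}. Attach to the generators of a finite Coxeter group selfadjoint contractions on a Hilbert space which satisfy the braid relations. Let $U_\sigma$ be their product along a reduced word for $\sigma$. Then $\sum_\sigma U_\sigma$ is positive semidefinite.

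The next lemma is a version of the type B Fock space of Bo\.zejko, Ejsmont and Hasebe \cite{BEH}.

\begin{lemma}\label{lem:fock}
Let $J$ be a selfadjoint contraction on a Hilbert space $K$, and let $q\in[-1,1]$. The algebraic Fock space $\bC\Omega\oplus K\oplus K^{\otimes2}\oplus\cdots$ has a positive semidefinite inner product for which $\|\Omega\|=1$, the summands are orthogonal, and left tensoring by $g\in K$ has the adjoint
\[
h_1\otimes\cdots\otimes h_n\mapsto\sum_{k=1}^nq^{k-1}\ip{g}{(1+q^{2(n-k)}J)h_k}\;h_1\otimes\cdots\widehat{h_k}\cdots\otimes h_n .
\]
\end{lemma}

\begin{proof}
On $K^{\otimes n}$, let $U_k$ be $q$ times the flip of the factors $k$ and $k+1$, for $k<n$. Let $U_n$ act by $J$ on the last factor. These operators satisfy the braid relations of type $B_n$, so $P_n=\sum_\sigma U_\sigma\ge0$. Use $P_n$ to define the inner product, with $P_0=1$.

Consider the subgroup $B_{n-1}$ generated by all generators but the first. The shortest representatives of its right cosets give $P_n=(1\otimes P_{n-1})R_n$, where
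\[
R_n=\sum_{k=1}^nU_1\cdots U_{k-1}+\sum_{k=1}^nU_1\cdots U_{n-1}U_nU_{n-1}\cdots U_k.
\]
The two terms indexed by $k$ move $h_k$ to the front, as $q^{k-1}h_k$ and as $q^{2n-k-1}Jh_k$ respectively. This is the stated formula.
\end{proof}

\begin{proposition}\label{prop:ga}
Weights of Gaussian type are positive.
\end{proposition}

\begin{proof}
Put $\Sigma_r(i,j)=t\ip{\xi_i^r}{\xi_j^r}$ and $\Sigma=\Sigma_1+\Sigma_2$. Fix $r$. Let $K$ be spanned by vectors $g_i$ with Gram matrix $\Sigma$. Since $0\le\Sigma_r\le\Sigma$, there is a selfadjoint contraction $J$ on $K$ with $\ip{g_i}{Jg_j}=-\Sigma_r(i,j)$.

On the Fock space of Lemma \ref{lem:fock}, taken modulo null vectors, let $G_i$ be the sum of left tensoring by $g_i$ and its adjoint. Let $Q$ act by $q^n$ on $K^{\otimes n}$. Consider the symmetric operators
\[
Y_i=T_i^r\otimes Q+1\otimes G_i.
\]
We compute $\ip{\xi_i^r\otimes\Omega}{Y_{i_1}\cdots Y_{i_n}\,\xi_j^r\otimes\Omega}$.

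The Fock operators select disjoint pairs of positions, which we call \emph{new}. For any pair $P$ of positions, let $e(P)$ be the number of new pairs which strictly enclose it, and let $\Sigma(P)$ be the entry of $\Sigma$ at its two indices. A new pair contributes $\Sigma(P)-q^{2e(P)}\Sigma_r(P)$, and each crossing of new pairs contributes $q$. Each unpaired position contributes one factor $q$ for every new pair enclosing it.

The unpaired positions also give a value of $\beta^r$. Expand this value by (\ref{irr}). It produces an enclosing block $V_0$, carrying $\gamma^r$, and further pairs carrying $\Sigma_r$, which we call \emph{old}. Altogether we get a partition $\pi$ as in Definition \ref{def:fam}.2, with each pair marked old or new. Its contribution is the cumulant $\gamma^r$ of $V_0$ times
\[
q^{\iota(\pi)}\prod_{P\ \mathrm{new}}\bigl(\Sigma(P)-q^{2e(P)}\Sigma_r(P)\bigr)\prod_{P\ \mathrm{old}}q^{2e(P)}\Sigma_r(P).
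\]
The mark of a pair affects only its own factor and the factors of the pairs it encloses. So we can sum over the marks one pair at a time, shortest pair first. The result is $q^{\iota(\pi)}\prod_P\Sigma(P)$.

Adding the results for $r=1,2$ gives exactly the expression (\ref{irr}) for $\beta(x_ix_{i_1}\cdots x_{i_n}x_j)$. The direct sum of the two models therefore satisfies (\ref{real}).
\end{proof}

\section{Weights of free type are positive}

Let $w$ be of free type, and keep Notation \ref{def:two}. We will express $\eta$ as a resolvent built from the operators $T_i^r$, in the spirit of subordination for free and conditionally free convolutions. We need one resolvent for each $\lambda\in\supp\rho$. Admissibility makes the equations which link them have positive coefficients.

\subsection{Functional equations.}

\begin{notrem}
Define $d\times d$ matrices of series
\[
C^r(z)_{ij}=\sum_v\gamma^r(x_ix_vx_j)\,z_v,\qquad r=1,2.
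\]
For a scalar series $M$ with constant term $1$, write $zM=(z_1M,\ldots,z_dM)$, and put
\[
C^r_\lambda[M]=M\,C^r(\lambda zM),\quad \Gamma^r_\lambda[M]=\sum_{i,j}z_i\,C^r_\lambda[M]_{ij}\,z_j,\quad Z[M]_{jk}=z_kMz_j.
\]
Thus $\Gamma^r_\lambda[M]$ enumerates one block of size $n\ge2$, with weight $\lambda^{n-2}\gamma^r_n$ and with a copy of $M$ in each gap.

Let $M_r$ be the moment series of the functional with free cumulants $\alpha_n\gamma_n^r$ for $n\ge2$ and with mean zero. It enumerates the non-crossing partitions inserted in a gap of a chain. Splitting off the block of the first point gives
\begin{equation}\label{Mr}
M_r^{-1}=1-\int\Gamma_\mu^r[M_r]\,d\rho(\mu).
\end{equation}
Put $S^r_{ij}=\sum_v\beta^r(x_ix_vx_j)z_v$. In a chain, the first point of a block comes just before the last point of the preceding block. This is the order of the letters in $Z$. So (\ref{irr}) becomes
\begin{equation}\label{Sr}
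S^r=\sum_{n\ge0}\bigl(\theta\,C_1^r[M_r]\,Z[M_r]\bigr)^n\,C_1^r[M_r].
\end{equation}

Let $V_r:\bC^d\to H^r$ send the $i$th basis vector to $\xi_i^r$, and put $z\cdot T^r=\sum_iz_iT_i^r$. Then $S^r=V_r^*(1-z\cdot T^r)^{-1}V_r$. We will also use the following instance of the geometric series, valid for any operator series $D$ with constant term $1$:
\begin{equation}\label{res}
F=V^*D^{-1}V\quad\Rightarrow\quad(1\mp\theta FZ)^{-1}F=V^*(D\mp\theta VZV^*)^{-1}V.
\end{equation}
\end{notrem}

\begin{lemma}\label{lem:key}
For every scalar series $M$ with constant term $1$ and every $\lambda\in\bR$,
\[
C^r_\lambda[M]=V_r^*\Bigl(M^{-1}+\lambda^2\!\int\Gamma^r_{\lambda\mu}[M]\,d\rho(\mu)-\lambda z\cdot T^r+\lambda^2\theta\,V_rZ[M]V_r^*\Bigr)^{-1}V_r .
\]
\end{lemma}

\begin{proof}
Inverting (\ref{Sr}) gives $C_1^r[M_r]=(1+\theta S^rZ[M_r])^{-1}S^r$. By (\ref{res}),
\[
M_r\,C^r(zM_r)=V_r^*\bigl(1-z\cdot T^r+\theta V_rZ[M_r]V_r^*\bigr)^{-1}V_r.
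\]
Multiply on the left by $M_r^{-1}$, put $y=zM_r$, and use (\ref{Mr}) to express $M_r$ in terms of $y$. We obtain $C^r(y)=V_r^*D(y)^{-1}V_r$, where
\begin{equation}\label{fix}
D(y)=1+\int\sum_{i,j}y_iC^r(\mu y)_{ij}y_j\,d\rho(\mu)-y\cdot T^r+\theta\sum_{j,k}\kb{\xi^r_j}{\xi^r_k}\,y_ky_j.
\end{equation}
The substitution $z\mapsto zM_r$ is invertible. So this is an identity of formal series in free indeterminates $y_1,\ldots,y_d$. Substitute $y=\lambda zM$ and multiply on the left by $M$.
\end{proof}

\subsection{Proof of positivity.}

\begin{proposition}\label{prop:fr}
Weights of free type are positive.
\end{proposition}

\begin{proof}
Let $M$ be defined like $M_r$, with $\gamma^1+\gamma^2$ in place of $\gamma^r$. We omit $[M]$ from the notation. As in (\ref{Mr}) and (\ref{Sr}),
\begin{equation}\label{MS}
M^{-1}=1-\int(\Gamma^1_\mu+\Gamma^2_\mu)\,d\rho(\mu),\qquad \eta=\sum_{i,j}z_iS_{ij}z_j,
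\end{equation}
where $S=(1-\theta FZ)^{-1}F$ and $F=C_1^1+C_1^2$. The weight $w$ is real and invariant under reflection. Hence $M$, $C_\lambda^r$ and $\Gamma_\lambda^r$ are hermitian.

Write $r'=3-r$. Inserting (\ref{MS}) into Lemma \ref{lem:key} gives $C_\lambda^r=V_r^*(1-L_\lambda^r)^{-1}V_r$, with
\begin{equation}\label{L}
L^r_\lambda=\lambda z\cdot T^r+\int\Gamma^r_\mu\,d\rho_\lambda(\mu)+\int\Gamma^{r'}_\mu\,d\rho(\mu)-\lambda^2\theta\,V_rZV_r^*.
\end{equation}

\smallskip
\emph{Step 1. The series $M$ and $C_\lambda^r$, for $\lambda\in\supp\rho$, are $N$-positive for all $N$.}
For $N=0$ this is clear. Assume it for $N$. By Lemma \ref{lem:series}.2, each $\Gamma_\mu^r$ with $\mu\in\supp\rho$ is conditionally $(N+1)$-positive. By (\ref{MS}) and Lemma \ref{lem:series}.1, $M$ is $(N+1)$-positive.

Fix $\lambda\in\supp\rho$. Admissibility gives $0\le\rho_\lambda\le\rho$. So both integrals in (\ref{L}) are conditionally $(N+1)$-positive, and the first remains so when its atom at $\mu=0$ is removed. The linear term does not affect conditional positivity. The removed atom and the last term of (\ref{L}) add up to $\sum_{j,k}Q_{kj}\,z_kMz_j$, where
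\[
Q_{kj}=(1-\lambda^2)\rho(\{0\})\ip{\xi_k^r}{\xi_j^r}-\lambda^2\theta\,\kb{\xi_j^r}{\xi_k^r}.
\]
Given $h_1,\ldots,h_d\in H^r$, put $\zeta=\sum_j\xi_j^r\otimes h_j$, and let $\zeta^\flat$ be its flip. By (\ref{theta}),
\[
\sum_{j,k}\ip{h_k}{Q_{kj}h_j}=(1-\lambda^2)\rho(\{0\})\|\zeta\|^2-\lambda^2\theta\ip{\zeta}{\zeta^\flat}\ge0.
\]
The matrix of series $(Q_{kj}M)$ is therefore $N$-positive, since its kernel is a tensor product of positive ones. By Lemma \ref{lem:series}, $L_\lambda^r$ is conditionally $(N+1)$-positive and $C_\lambda^r$ is $(N+1)$-positive. This completes the induction.

\smallskip
\emph{Step 2. The series $S$ is $N$-positive for all $N$.}
Use (\ref{L}) with $\lambda=1$, noting that $\rho_1=0$. Let $V:\bC^d\to H^1\oplus H^2$ have components $V_1$ and $V_2$. Then $F=V^*(1-L_1^1\oplus L_1^2)^{-1}V$. By (\ref{res}),
\[
S=V^*(1-L)^{-1}V,\qquad L=(L_1^1\oplus L_1^2)+\theta VZV^*.
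\]
The diagonal terms containing $\theta$ cancel. What remains is
\[
L=\bigoplus_{r=1,2}\Bigl(z\cdot T^r+\int_{\mu\ne0}\Gamma_\mu^{r'}\,d\rho(\mu)\Bigr)+\sum_{j,k}Q'_{kj}\,z_kMz_j,
\]
where
\[
Q'_{kj}=\begin{pmatrix}\rho(\{0\})\ip{\xi_k^2}{\xi_j^2}&\theta\,\kb{\xi_j^1}{\xi_k^2}\\ \theta\,\kb{\xi_j^2}{\xi_k^1}&\rho(\{0\})\ip{\xi_k^1}{\xi_j^1}\end{pmatrix}.
\]
Given $h_j=(h_j^1,h_j^2)\in H^1\oplus H^2$, put $\zeta_1=\sum_j\xi_j^2\otimes h_j^1$ and $\zeta_2=\sum_jh_j^2\otimes\xi_j^1$. Since $|\theta|\le\rho(\{0\})$,
\[
\sum_{j,k}\ip{h_k}{Q'_{kj}h_j}=\rho(\{0\})\bigl(\|\zeta_1\|^2+\|\zeta_2\|^2\bigr)+2\theta\,\mathrm{Re}\,\ip{\zeta_1}{\zeta_2}\ge0.
\]
By Step 1, $L$ is conditionally $N$-positive for all $N$. Lemma \ref{lem:series} shows that $S$ is $N$-positive, and then that $\eta$ is conditionally $N$-positive, for all $N$. Lemma \ref{lem:boole} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:nc}]
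The weights of Definition \ref{def:fam} are positive by Propositions \ref{prop:cl}, \ref{prop:ga} and \ref{prop:fr}. Conversely, a positive weight has the same invariants as one of them, by Propositions \ref{prop:qnz} and \ref{prop:qz}. By Lemma \ref{lem:eig} it is equal to that weight. Uniqueness was noted in Notation \ref{def:inv}.

A weight supported on non-crossing partitions has $q=\theta=0$. The weights of Definition \ref{def:fam} with $q=\theta=0$ are exactly those of Theorem \ref{thm:nc}, with $\alpha_1=s$.
\end{proof}

\section{Examples and applications}

\subsection{Positive elements of $\cGtild$.}

\begin{example}
$1^o$ The $t$-Boolean cumulants of \cite{CENPW} are positive exactly for $t\ge0$. The Fermi convolution corresponds to $\rho=0$ and $s=1$.

$2^o$ Let $d\rho(\mu)=\mu k(\mu)\,d\mu$ be a finite measure on $(0,1)$. For $0<\lambda\le1$, the measure $\lambda^2D_\lambda\rho$ has density $\mu k(\mu/\lambda)$ on $(0,\lambda)$. So $\rho$ is admissible if $k$ is non-increasing, and is not admissible if $k$ is strictly increasing.

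For $p>0$, the choice $k(\mu)=(-\log\mu)^{p-1}/\Gamma(p)$ gives $\alpha_n=n^{-p}$. For $p<0$ the sequence $n^{-p}$ is unbounded, and $p=0$ gives free cumulants. Hence $\prod_{V\,\mathrm{inner}}|V|^{-p}$ is positive exactly for $p\in\{0\}\cup[1,\infty)$.

$3^o$ For $-1<p<1$, the measure $\rho=(1-p)\sum_{k\ge0}p^{2k}\delta_{p^k}$ is admissible. So the weight
\[
\prod_{V\ \mathrm{inner}}\bigl(1+p+\cdots+p^{|V|-1}\bigr)^{-1}
\]
is positive. At $p=0$ it gives the free cumulants.

$4^o$ The $\Delta$-cumulants \cite{Yo,JV} give a factor $\delta_{j-i-1}$, with $\delta_0=1$, to each two consecutive points $i<j$ of a block. Suppose this weight is positive. Two inner blocks side by side give $\delta_{m+n}=\delta_m\delta_n$, by Theorem \ref{thm:nc}. The partition $\{1,5\},\{2,4\},\{3\}$ then gives $\delta_1^4=\delta_1^3$. So only the free and Boolean cases are positive.
\end{example}

\begin{corollary}
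Each weight of Theorem \ref{thm:nc} defines, by addition of cumulants, an associative and commutative convolution of compactly supported probability measures on $\bR$.
\end{corollary}

\begin{proof}
Only compactness of the support remains to be checked. Take $d=1$, and let the given law have compact support and variance $\sigma^2$. The operator $T$ in (\ref{real}) can be taken bounded, and the shift in Lemma \ref{lem:mean} keeps it so. By (\ref{fix}), the series $C(y)$ is dominated coefficientwise by the solution of
\[
R(y)=\sigma^2\bigl(1-\|T\|y-ty^2R(y)\bigr)^{-1},
\]
which converges near $0$. So the cumulants grow at most exponentially. There are at most $4^n$ non-crossing partitions of $n$ points, and the $\alpha_n$ are bounded. Hence the moments of the convolution also grow at most exponentially.
\end{proof}

\subsection{Two rigidity statements.}

\begin{corollary}\label{cor:rot}
The only positive weights which are invariant under cyclic rotations are those of the classical and the free cumulants.
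\end{corollary}

\begin{proof}
A rotation turns $\lb\la^n\lb$ into $\la^n\lb\lb$, which has weight $1$. So $s=1$ and $\alpha_n=1$ for all $n$. This excludes the Gaussian type. In the classical type it gives $t=1$. In the free type it gives $\rho=\delta_1$, and then $\theta=0$ by (\ref{theta}).
\end{proof}

The \emph{central limit law} of a positive weight has $\gamma_2=1$ and all other cumulants zero. By homogeneity of cumulants, it is the limit in moments of normalized sums of independent copies of any centered variable of variance $1$. We describe it by its Jacobi coefficients $\omega_1,\omega_2,\ldots$, for which the moment series is $1/(1-\omega_1z^2/(1-\omega_2z^2/\cdots))$. The $q$-Gaussian law has $\omega_n=[n]_q:=1+q+\cdots+q^{n-1}$.

\begin{corollary}\label{cor:clt}
The central limit laws of the weights of classical, Gaussian and free type have the respective Jacobi coefficients
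\[
(1,\,2t,\,3t,\,4t,\ldots),\qquad(1,\,t[1]_q,\,t[2]_q,\,t[3]_q,\ldots),\qquad(1,\,t+\theta,\,t,\,t,\ldots).
\]
For $0<|p|<1$, the $p$-Gaussian law is not the central limit law of any positive weight.
\end{corollary}

\begin{proof}
We compute $\eta$ from (\ref{irr}). In the classical type it is $1/t$ times the Boolean series of the normal law of variance $t$. In the Gaussian type it is $z^2$ times the moment series of the $q$-Gaussian law of variance $t$. In the free type, (\ref{Mr}) and (\ref{Sr}) give $M^{-1}=1-tz^2M$ and $\eta=z^2/(1-(t+\theta)z^2M)$. The three lists follow.

The sequence $([n]_p)_{n\ge1}$ is bounded and is not eventually constant. So it could only match the second list. Comparing second terms and the next two differences would give $t=1+p$, $tq=p^2$ and $tq^2=p^3$. The last two equations force $t=p$, which contradicts the first.
\end{proof}

\begin{thebibliography}{99}

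\bibitem{An} M. Anshelevich, Partition-dependent stochastic measures and $q$-deformed cumulants, \emph{Doc. Math.} 6 (2001).

\bibitem{BN} S.T. Belinschi, A. Nica, $\eta$-series and a Boolean Bercovici--Pata bijection for bounded $k$-tuples, \emph{Adv. Math.} 217 (2008).

\bibitem{BGS} A. Ben Ghorbal, M. Sch\"urmann, Non-commutative notions of stochastic independence, \emph{Math. Proc. Cambridge Philos. Soc.} 133 (2002).

\bibitem{BB} M. Bo\.zejko, W. Bo\.zejko, Deformations and $q$-convolutions. Old and new results, arXiv:2311.06405.

\bibitem{BEH} M. Bo\.zejko, W. Ejsmont, T. Hasebe, Fock space associated to Coxeter groups of type B, \emph{J. Funct. Anal.} 269 (2015).

\bibitem{BLS} M. Bo\.zejko, M. Leinert, R. Speicher, Convolution and limit theorems for conditionally free random variables, \emph{Pacific J. Math.} 175 (1996).

\bibitem{BS} M. Bo\.zejko, R. Speicher, Completely positive maps on Coxeter groups, deformed commutation relations, and operator spaces, \emph{Math. Ann.} 300 (1994).

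\bibitem{BW} M. Bo\.zejko, J. Wysocza\'nski, Remarks on $t$-transformations of measures and convolutions, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 37 (2001).

\bibitem{CENPW} A. Celestino, K. Ebrahimi-Fard, A. Nica, D. Perales, L. Witzman, Multiplicative and semi-multiplicative functions on non-crossing partitions, and relations to cumulants, arXiv:2106.16072.

\bibitem{DGSV} C. Dias-Aguilera, T. Gaxiola, J. Santos, C. Vargas, Combinatorics of NC-probability spaces with independent constants, arXiv:2109.06019.

\bibitem{GV} M. Gerhold, P. Var\v so, Towards a classification of multi-faced independences: a combinatorial approach, \emph{Algebr. Comb.} 7 (2024).

\bibitem{JV} M. Josuat-Verg\`es, $\Delta$-cumulants in terms of moments, arXiv:1702.02374.

\bibitem{KW} A. Krystek, \L. Wojakowski, Associative convolutions arising from conditionally free convolution, \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 8 (2005).

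\bibitem{KY} A. Krystek, H. Yoshida, Generalized $t$-transformations of probability measures and deformed convolutions, \emph{Probab. Math. Statist.} 24 (2004).

\bibitem{LM} H. van Leeuwen, H. Maassen, An obstruction for $q$-deformation of the convolution product, \emph{J. Phys. A} 29 (1996).

\bibitem{Mu} N. Muraki, A simple proof of the classification theorem for positive natural products, \emph{Probab. Math. Statist.} 33 (2013).

\bibitem{Ni} A. Nica, A one-parameter family of transforms, linearizing convolution laws for probability distributions, \emph{Comm. Math. Phys.} 168 (1995).

\bibitem{Or1} F. Oravecz, Fermi convolution, \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 5 (2002).

\bibitem{Or2} F. Oravecz, Nica's $q$-convolution is not positivity preserving, \emph{Comm. Math. Phys.} 258 (2005).

\bibitem{Sp} R. Speicher, On universal products, in \emph{Free Probability Theory}, Fields Inst. Commun. 12, Amer. Math. Soc., 1997.

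\bibitem{Yo} H. Yoshida, The weight function on non-crossing partitions for the $\Delta$-convolution, \emph{Math. Z.} 245 (2003).

\end{thebibliography}

\end{document}
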